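\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\tc}{\operatorname{tc}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\title[Max-Min Heights]{Max-Min Heights on Minimal Surfaces and an Elementary Proof of the Three Pi Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
White proved by mean curvature flow that a minimal surface in $\RR^3$ is a disk if its boundary is a smooth simple closed curve of total curvature at most $3\pi$. We give a short proof based on linear height functions and the Poincar\'e inequality on the sphere. The proof applies whenever the total curvature is less than $10\pi/3$, so it also gives White's sharper bound for orientable surfaces.

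We also deduce his Bernstein theorem for smooth, orientable boundary shrinkers directly from the first variation formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose $M$ is a compact minimal surface in $\RR^3$ spanning a smooth simple closed curve $\Gamma$ of total curvature $\tc(\Gamma)$. Ekholm, White, and Wienholtz~\cite{EWW} proved that $M$ is smoothly embedded if $\tc(\Gamma)\le 4\pi$. They also found minimal M\"obius strips with $\tc(\Gamma)<4\pi$, and they asked for a lower bound on the total boundary curvature of such examples. White's Three Pi Theorem~\cite[\S8]{white} gives one: if $M$ is not a disk, then $\tc(\Gamma)>3\pi$. If $M$ is also orientable, then $\tc(\Gamma)>(2\pi)^{3/2}e^{-1/2}\approx 3.04\pi$ by~\cite[\S9]{white}.

In this paper, we prove the following statement, which contains both bounds. See Theorem~\ref{main-theorem}.

\begin{theorem*}
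If $M$ is not a disk, then $\tc(\Gamma)\ge 10\pi/3$.
\end{theorem*}

The proof in~\cite{white}, which is the only earlier one we know of, deforms $\Gamma$ to a circle and extracts an eternal Brakke flow that changes topology. It then bounds from below the entropy of a singularity of that flow. It uses the existence, compactness, and regularity theory of Brakke flows with boundary, the \L ojasiewicz-Simon inequality, and the entropy bound of Bernstein and Wang~\cite{bernstein-wang}.

Here there is no flow. Given a direction $v$, we choose arcs in $M$ that form a basis of $H_1(M,\Gamma;\ZZ_2)$ and that lie as high as possible in the direction $v$. Let $B(v)$ be the sum of the heights of their lowest points, and let $u(v)=B(v)+B(-v)$. The proof has three steps:
\begin{enumerate}
\item If the height has only two local extrema on $\Gamma$, then $u(v)\le 0$. This is Poincar\'e duality.
\item On the unit sphere, $\Delta u+2u\ge 0$ and $u\not\equiv 0$. This is where minimality is used.
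\item An even function as in (2) is positive on at least two thirds of the sphere.
\end{enumerate}
Thus a height function has, on average, at least $10/3$ local extrema on $\Gamma$. That average is $\tc(\Gamma)/\pi$ by a formula of Milnor~\cite{milnor}.

Several of the ingredients are old. Studying a minimal surface through the level sets of its height functions goes back to Rad\'o; see~\cite{HMW}. Our max-min heights are critical values of Lusternik-Schnirelmann type. It is classical that the support function of a minimal surface satisfies $\Delta f+2f=0$ (see~\cite{reznikov}), and Rosenberg and Toubiana~\cite{RT} studied sums over points of a minimal surface with the same normal. Eigenvalue estimates on the sphere also underlie Nitsche's $4\pi$ theorem~\cite{nitsche} and the stability criterion of Barbosa and do Carmo~\cite{BdC}. The inequality in step~(2), and its use to restrict topology, appear to be new.

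The paper~\cite{white} also shows that smooth, embedded, orientable boundary shrinkers are flat. Section~\ref{shrinker-section}, which is independent of the other sections, gives a short proof of that theorem. We do not use or reprove its extension to singular shrinkers, or the construction in~\cite{white} of flows with boundary singularities.

\section{Basic Properties of Max-Min Heights}\label{basic-section}

In this section, the next section, and the appendix, $x:N\to\RR^3$ is a minimal immersion of a connected surface without boundary, and $M\subset N$ is a compact region bounded by one real-analytic simple closed curve $\Gamma$. We assume that $M$ is not a disk, so that
\[
   k:=\dim H_1(M,\Gamma;\ZZ_2)=1-\chi(M)\ge 1.
\]
Let $R=\max_M|x|$. For $v\in\RR^3$, let $h_v=v\cdot x$. This is a harmonic function on $N$.

Let $Z\subset \Ss^2$ be the set of unit normals (of both signs) at the points of $M$ where the Gauss curvature vanishes. Those points are isolated unless $M$ is planar, so $Z$ is always finite. Let
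\[
  \Omega=\{v\in\RR^3\setminus\{0\}: v/|v|\notin Z\}.
\]
If $v\in\Omega$, then every critical point of $h_v$ in $M$ is a nondegenerate saddle. In particular, $h_v$ is nonconstant on $M$, and hence on $\Gamma$ by the maximum principle. By analyticity, $h_v|\Gamma$ has finite level sets and finitely many local extrema.

An {\bf arc} is a continuous path $[0,1]\to M$, not necessarily injective, with both endpoints in $\Gamma$. Arcs are {\bf homologous} if their classes in $H_1(M,\Gamma;\ZZ_2)$ are equal, and {\bf independent} if their classes are linearly independent. Note that the classes of arcs span $H_1(M,\Gamma;\ZZ_2)$.

\begin{definition}
For $v\in\RR^3$ and $1\le i\le k$, the $i$th {\bf max-min height} is
\[
   b_i(v)=\sup\{c: \text{$M\cap\{h_v\ge c\}$ contains $i$ independent arcs}\}.
\]
We let $B=b_1+\dots+b_k$.
\end{definition}

Each $b_i$ is positively homogeneous of degree one. It is Lipschitz because $|h_v-h_w|\le R\,|v-w|$ on $M$. By definition, if $\alpha_1,\dots,\alpha_k$ are independent arcs, then
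\begin{equation}\label{sorted}
  \text{the $i$th largest of the numbers $\min_{\alpha_1}h_v,\dots,\min_{\alpha_k}h_v$ is at most $b_i(v)$.}
\end{equation}
In particular, the sum of those numbers is at most $B(v)$.

\begin{lemma}\label{duality-lemma}
If $h_v|\Gamma$ has only two local extrema, then $B(v)+B(-v)\le 0$.
\end{lemma}

\begin{proof}
It suffices to show that $b_i(v)+b_j(-v)\le 0$ whenever $i+j=k+1$. If not, choose $c$ with $-b_j(-v)<c<b_i(v)$. Then there are $i$ independent arcs in $\{h_v>c\}$ and $j$ independent arcs in $\{h_v<c\}$.

Since $\Gamma\cap\{h_v>c\}$ is connected, we can close up the first $i$ arcs along $\Gamma$ to get loops in $\{h_v>c\}$. These loops are independent in $H_1(M;\ZZ_2)$, since they are independent in $H_1(M,\Gamma;\ZZ_2)$, and they are disjoint from the other $j$ arcs. By Poincar\'e-Lefschetz duality, the intersection pairing
\[
   H_1(M;\ZZ_2)\times H_1(M,\Gamma;\ZZ_2)\to\ZZ_2
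\]
is nondegenerate. Thus $i+j\le k$, a contradiction.
\end{proof}

\begin{lemma}\label{highest-lemma}
For each $v\in\Omega$, there are independent arcs $\alpha_1,\dots,\alpha_k$ such that for each $i$:
\begin{enumerate}[\upshape (i)]
\item\label{attained} $\min_{\alpha_i}h_v=b_i(v)$.
\item\label{optimal} No arc homologous to $\alpha_i$ lies in $\{h_v>b_i(v)\}$.
\item\label{once} The minimum of $h_v$ along $\alpha_i$ is attained at only one time. If the corresponding point $p_i$ is in $\Gamma$, then that time is the final one.
\end{enumerate}
\end{lemma}

The reason for~\eqref{once} is that an arc with two lowest points can be split in two: by the maximum principle, a higher point between them can be joined to $\Gamma$ above their level. See Appendix~\ref{highest-appendix} for the proof.

\section{A Subharmonicity Theorem}

We first follow the arcs of Lemma~\ref{highest-lemma} as the direction varies.

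\begin{lemma}\label{support-lemma}
Let $v\in\Omega$, and let $\alpha_i$ and $p_i$ be as in Lemma~\ref{highest-lemma}. Then there is a smooth subharmonic function $f_i$ on a neighborhood of $v$ in $\RR^3$ such that
\begin{enumerate}[\upshape (a)]
\item\label{jet} $f_i(v)=b_i(v)$, $\nabla f_i(v)=x(p_i)$, and $D^2f_i(v)\ne 0$.
\item\label{follow} For each $w$ near $v$, some arc homologous to $\alpha_i$ lies in $\{h_w\ge f_i(w)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We let $c=b_i(v)$ and drop the subscript $i$. We will alter $\alpha$ only in a small neighborhood of $p$ in $M$, which is a disk or (if $p\in\Gamma$) a half-disk. Thus the homology class does not change. Let $q$ be a point on $\alpha$ just before $p$. If $p\notin\Gamma$, let $q'$ be a point on $\alpha$ just after $p$. The portion of $\alpha$ to be replaced runs from $q$ to $q'$ if $p\notin\Gamma$, and from $q$ to $p$ if $p\in\Gamma$. The rest of $\alpha$ is a compact subset of $\{h_v>c\}$. Hence, once~\eqref{jet} holds, it lies in $\{h_w>f(w)\}$ for all $w$ near $v$.

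\smallskip
{\bf Case 1}: $p$ is a critical point of $h_v$ on $N$.

Since $p$ is nondegenerate, it belongs to a smooth family of critical points $p(w)\in N$ of the functions $h_w$. Let
\[
   f(w)=h_w(p(w)).
\]
Then $\nabla f(w)=x(p(w))$. Now $p(w)$ is the image of $w/|w|$ under a local inverse of the Gauss map. Thus if $\pm\lambda$ are the principal curvatures at $p(w)$, the eigenvalues of $D^2f(w)$ are
\[
    0,\qquad \frac1{\lambda|w|},\qquad -\frac1{\lambda|w|}.
\]
Hence $f$ is harmonic and~\eqref{jet} holds.

If $p\in\Gamma$, let $q'$ be a point of $N\setminus M$ close to $p$ with $h_v(q')>c$. (The vectors on which the Hessian of $h_v$ at $p$ is positive form a nonempty open cone that is symmetric about the origin, so one of them points out of $M$.)

By the Morse lemma with parameters, there are coordinates $(s,t)$ on $N$ in which
\[
   h_w=f(w)+s^2-t^2.
\]
They are centered at $p(w)$, range over a fixed round disk, and depend smoothly on $w$. For $w$ near $v$, both $q$ and $q'$ lie in $\{s^2>t^2\}$. Thus the radial segments from $q$ to $p(w)$ and from $p(w)$ to $q'$ form a path in $\{h_w\ge f(w)\}$. If $p\notin\Gamma$, we use this path as the replacement. If $p\in\Gamma$, we follow it until it first meets $\Gamma$. This proves~\eqref{follow}.

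\smallskip
{\bf Case 2}: $p$ is not a critical point of $h_v$ on $N$.

Then $p$ has arbitrarily small neighborhoods $U$ in $N$ for which $U^+=U\cap\{h_v>c\}$ is connected. If $p$ were not in $\Gamma$, we could join $q$ to $q'$ in $U^+$. If $U^+$ met $\Gamma$, we could join $q$ to $\Gamma$ in $U^+\cap M$. Either would contradict Lemma~\ref{highest-lemma}\eqref{optimal}. Hence $p$ is in $\Gamma$ and is a local maximum of $h_v|\Gamma$.

Let $\gamma$ parametrize $\Gamma$ by arclength with $\gamma(0)=p$, and let $T$ and $A$ be the first and second derivatives of $x\circ\gamma$ at $0$. Thus $v\cdot T=0$. Fix $\delta>0$ small enough that $a:=\delta+\frac12\delta^2\,v\cdot A$ is positive, and let
\[
   p(w)=\gamma(\delta\, w\cdot T),\qquad f(w)=h_w(p(w)).
\]
By Taylor's theorem,
\[
   f(w)=w\cdot x(p)+a\,(w\cdot T)^2+O(|w-v|^3).
\]
Hence~\eqref{jet} holds, and $\Delta f>0$ near $v$.

This time there are coordinates centered at $p(w)$, depending smoothly on $w$, in which $h_w=f(w)+s$. For $w$ near $v$, the radial segment from $q$ to $p(w)\in\Gamma$ lies in $\{h_w\ge f(w)\}$. Following it until it first meets $\Gamma$ gives~\eqref{follow}.
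\end{proof}

\begin{theorem}\label{subharmonic-theorem}
The function $B$ is subharmonic, but not harmonic, on $\Omega$.
\end{theorem}

\begin{proof}
Let $v\in\Omega$, and let $f_1,\dots,f_k$ be as in Lemma~\ref{support-lemma}. By~\eqref{sorted},
\begin{equation}\label{touching}
    B\ge f_1+\dots+f_k \quad\text{near $v$, with equality at $v$.}
\end{equation}
Thus $B(v)$ is at most the average of $B$ over each sufficiently small sphere about $v$. Since $B$ is continuous and $v$ is arbitrary, $B$ is subharmonic.

Now suppose that $B$ is harmonic on $\Omega$. By the strong maximum principle, equality holds in~\eqref{touching} near $v$. Hence each $f_i$ is harmonic there, and, by~\eqref{sorted}, the numbers $f_i(w)$ are a rearrangement of the numbers $b_i(w)$. Consequently,
\[
    F:=\sum_i b_i^2=\sum_i f_i^2 \quad\text{near $v$}.
\]
Thus $F$ is smooth on $\Omega$, and $G:=\Delta F$ satisfies
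\[
   G(v)=2\sum_i|\nabla f_i(v)|^2\le 2kR^2,
   \qquad
   \Delta G(v)=4\sum_i|D^2f_i(v)|^2>0
\]
at every $v\in\Omega$. Since $G$ is homogeneous of degree zero, it restricts to a bounded, strictly subharmonic function on $\Ss^2\setminus Z$. But isolated singularities of bounded subharmonic functions are removable, and subharmonic functions on $\Ss^2$ are constant. This is a contradiction.
\end{proof}

\section{The Ten-Thirds Pi Theorem}

In this section, integrals over $\Ss^2$ are with respect to the rotationally invariant probability measure $\mu$. Milnor's formula~\cite[Theorem~3.1]{milnor} states that if $\Gamma$ is a closed curve in $\RR^3$ and if $m(v)$ is the number of local extrema of $h_v|\Gamma$, then
\begin{equation}\label{milnor-formula}
    \tc(\Gamma)=\pi\int_{\Ss^2}m.
\end{equation}

\begin{theorem}\label{main-theorem}
Suppose that $M$ is a compact, smoothly immersed minimal surface in $\RR^3$, orientable or not, whose boundary is a single closed curve $\Gamma$. If $M$ is not a disk, then
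\[
   \tc(\Gamma)\ge\frac{10\pi}3.
\]
\end{theorem}

\begin{proof}
Since $\RR^3$ contains no closed minimal surfaces, $M$ is connected. Its interior $N$ is real analytic. Pushing $\Gamma$ slightly into $N$ and approximating it in $C^2$ by an analytic curve in $N$ changes the total curvature by an arbitrarily small amount, and it does not change the topology of the enclosed region. Thus we may assume that $M$ is as in Section~\ref{basic-section}.

Consider the even Lipschitz function
\[
   u:\Ss^2\to\RR,\qquad u(v)=B(v)+B(-v).
\]
By Theorem~\ref{subharmonic-theorem}, $B(v)+B(-v)$ is subharmonic on $\Omega$. Since it is homogeneous of degree one, this means that
\[
    \Delta_{\Ss^2}u+2u\ge0 \quad\text{weakly on $\Ss^2\setminus Z$.}
\]
Also, $u\not\equiv0$. For otherwise $B(v)=-B(-v)$ would be superharmonic as well as subharmonic, contrary to Theorem~\ref{subharmonic-theorem}. Hence $\mu\{u>0\}\ge 2/3$ by Lemma~\ref{sphere-lemma} below.

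For $v\notin Z$, the number $m(v)$ is even and at least $2$. By Lemma~\ref{duality-lemma}, it is at least $4$ if $u(v)>0$. Thus by~\eqref{milnor-formula},
\[
   \tc(\Gamma)\ge\pi\,(2+2\mu\{u>0\})\ge\frac{10\pi}3. \qedhere
\]
\end{proof}

\begin{lemma}\label{sphere-lemma}
Suppose that $u\not\equiv0$ is an even Lipschitz function on $\Ss^2$ and that $\Delta u+2u\ge0$ weakly outside a finite set $Z$. Then $\mu\{u>0\}\ge 2/3$.
\end{lemma}

\begin{proof}
By hypothesis,
\begin{equation}\label{weak}
   \int\nabla u\cdot\nabla\eta\le2\int u\,\eta
\end{equation}
for every Lipschitz $\eta\ge0$ that vanishes near $Z$. Since $\nabla u$ is bounded, cutting off in the $\eps$-disks about $Z$ produces errors of size $O(\eps)$. Hence~\eqref{weak} holds for every Lipschitz $\eta\ge 0$.

Taking $\eta=1$ gives $\int u\ge0$, so $g:=\max\{u,0\}$ is not identically zero. Taking $\eta=g$ gives $\int|\nabla g|^2\le2\int g^2$. The eigenvalues of $-\Delta$ on $\Ss^2$ are $0,2,6,\dots$, and the eigenfunctions with eigenvalue $2$ are odd. Since $g$ is even,
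\[
   6\left(\int g^2-\Big(\int g\Big)^2\right)\le\int|\nabla g|^2\le2\int g^2.
\]
Thus, by the Cauchy-Schwarz inequality,
\[
   \frac23\int g^2\le\Big(\int g\Big)^2\le\mu\{u>0\}\int g^2. \qedhere
\]
\end{proof}

\begin{remark*}
The constant in Theorem~\ref{main-theorem} cannot be raised to $4\pi$, because of the M\"obius strips in~\cite[\S5]{EWW}. We do not claim that $10\pi/3$ is sharp, and the argument does not give the bound $4\pi$ conjectured there for orientable surfaces.
\end{remark*}

\section{Orientable Shrinkers with Linear Boundary}\label{shrinker-section}

Recall that a shrinker is a hypersurface whose mean curvature vector is $-x^\perp/2$.

\begin{theorem}[{\cite[\S2]{white}}]\label{bernstein-theorem}
Suppose that $L$ is a linear subspace of codimension two in $\RR^{n+1}$ and that $M$ is a smooth, properly embedded, orientable shrinker with boundary $L$. Then $M$ is an $n$-dimensional half-plane.
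\end{theorem}

\begin{proof}
Choose coordinates so that $L=\{x_1=x_2=0\}$, and write $x_1+ix_2=re^{i\theta}$. Because $M$ is oriented and has boundary $L$, a loop in $\RR^{n+1}\setminus M$ has linking number zero with $L$. Any loop in $M\setminus L$ can be pushed off $M$ along the unit normal, so it too has linking number zero. Hence $\theta$ has a single-valued branch on $M\setminus L$. The branch extends smoothly to $L$, since $M$ is a smooth manifold-with-boundary.

Let $\rho=e^{-|x|^2/4}$. If $X$ is a smooth, compactly supported vectorfield along $M$ that is tangent to $L$ on $L$, then the divergence theorem and the shrinker equation give
\begin{equation}\label{first-variation}
   \int_M\left(\Div_MX-\tfrac12\,x\cdot X\right)\rho=0.
\end{equation}
Let $\phi_j(x)=\phi(|x|/j)$, where $\phi$ is smooth, nonincreasing, equal to $1$ on $[0,1]$, and equal to $0$ on $[2,\infty)$. Since $\Div_M(\phi_jx)\le n\phi_j$, taking $X=\phi_jx$ gives
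\[
   \int_M\left(\tfrac12|x|^2-n\right)\phi_j\,\rho\le0.
\]
The integrand is negative only on a fixed compact set, so letting $j\to\infty$ shows that $\int_M\rho<\infty$.

Now let $K=x_1\ee_2-x_2\ee_1$. Then $\Div_MK=0$, $x\cdot K=0$, and the tangential part of $K$ is $r^2\nabla\theta$, where $\nabla$ is the gradient on $M$. Taking $X=\phi_j(\arctan\theta)K$ in~\eqref{first-variation} gives
\[
   \int_M\frac{r^2|\nabla\theta|^2}{1+\theta^2}\,\phi_j\,\rho
   =-\int_M(\arctan\theta)(K\cdot\nabla\phi_j)\,\rho
   \le\pi\max|\phi'|\int_{M\cap\{|x|\ge j\}}\rho.
\]
Letting $j\to\infty$, we see that $\theta$ is locally constant. Thus each component of $M\setminus L$ is an open half-plane with edge $L$. There is only one component, because $M$ has a single sheet along $L$.
\end{proof}

\begin{remark*}
The single-valued angle function is taken from~\cite{white}, where it is adapted from Hardt and Simon~\cite{hardt-simon}. Rotation about the boundary is also a familiar variation in boundary regularity theory; compare~\cite{allard}. Here it takes the place of the barrier construction in~\cite{white} and the appeal there to a result of Brendle on stable shrinkers.
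\end{remark*}

\appendix

\section{Highest Arcs}\label{highest-appendix}

\begin{proof}[Proof of Lemma~\ref{highest-lemma}]
Suppose that $\alpha_1,\dots,\alpha_{i-1}$ have been chosen. Let $h=h_v|M$, $c=b_i(v)$, and $X=\{h\ge c\}$.

The set $\Gamma\cup\{h=c\}$ is a finite graph with analytic edges, so we can triangulate $M$ in such a way that $\Gamma$, $\{h=c\}$, and hence $X$ are subcomplexes. Consequently, some neighborhood of $X$ in $M$ deformation retracts to $X$, with points of $\Gamma$ staying in $\Gamma$. For small $\eps>0$, that neighborhood contains $\{h\ge c-\eps\}$, and so it contains $i$ independent arcs. Thus $X$ does too. One of them, say $\alpha$, is independent of $\alpha_1,\dots,\alpha_{i-1}$. We can take $\alpha$ to be an edge path in $X$.

An edge contained in $\{h=c\}$ is not contained in $\Gamma$. Hence, by the strong maximum principle, it is a side of a triangle in whose interior $h>c$. Push each such edge of $\alpha$ into that triangle, keeping its endpoints fixed. Now $\alpha$ meets $\{h=c\}$ at only finitely many times.

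By the maximum principle, every component of $\{h>c\}$ meets $\Gamma$. Thus between each two consecutive such times, we can insert into $\alpha$ a detour in $\{h>c\}$ that goes to $\Gamma$ and then retraces itself. Cut the resulting arc at the tip of each detour, and also at each time when it is in $\Gamma\cap\{h=c\}$. The pieces are arcs in $X$ whose classes add up to the class of $\alpha$. Hence one of them is independent of $\alpha_1,\dots,\alpha_{i-1}$. We call that piece $\alpha_i$. It meets $\{h=c\}$ at most once. If it does so at a point of $\Gamma$, then, after reversing its direction if necessary, it does so at the final time.

In this way we get independent arcs $\alpha_1,\dots,\alpha_k$ with $\min_{\alpha_i}h\ge b_i(v)$. By~\eqref{sorted}, the sum of these minima is at most $B(v)$, and that remains true if any $\alpha_i$ is replaced by a homologous arc. This proves~\eqref{attained} and~\eqref{optimal}, and then~\eqref{once} holds by construction.
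\end{proof}

\end{document}
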